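\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\def\k{\Bbbk}\def\K{\mathbb{K}}\def\F{\mathbb{F}}\def\ks{{\Bbbk^{sep}}}
\def\cC{\mathscr C}\def\cG{\mathscr G}\def\cK{\mathscr K}\def\cL{\mathscr L}\def\cR{\mathscr R}\def\cZ{\mathscr Z}
\def\cm{\mathfrak m}\def\ca{\mathfrak a}\def\cc{\mathfrak c}\def\ch{\mathfrak h}\def\cn{\mathfrak n}\def\cp{\mathfrak p}
\def\G{\mathsf G}
\def\tf{{\tilde f}}\def\tv{\tilde v}\def\tZ{\tilde{\mathscr Z}}\def\tJ{\tilde J}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}\def\om{\omega}
\def\Maps{{\rm Maps}(X,Y)}\def\RmX{R_X^{\oplus m}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Mat}{Mat}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
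\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Descent of equivalence in arbitrary characteristic]{Descent of equivalence of germs in arbitrary characteristic, and linearity of their Artin functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\k[\![x]\!]/J$ be an arbitrary singularity over an arbitrary field. We prove that there are constants $q,c$ with the following property. If $\tilde A$ becomes isomorphic to $A$ over a separable extension of $\k$, then each $\k$-isomorphism $A/\cm^{qj+c}\to\tilde A/\cm^{qj+c}$ agrees modulo $\cm^j$ with a $\k$-isomorphism $A\to\tilde A$. The number $q$ is a power of the characteristic (and $q=1$ in characteristic zero). In particular:
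\begin{itemize}
\item the Artin function of the isomorphism problem is bounded by a linear function;
\item the group $\Aut(A)$ has finitely many connected components;
\item over a finite field every singularity has finitely many twisted forms.
\end{itemize}
The descent, with a linear bound, holds also for the right and contact equivalence of arbitrary map-germs, and for the left-right equivalence of finite maps and of maps of finite singularity type between smooth germs. It fails for the left-right equivalence of general maps: we construct a germ $(\F_p^6,o)\to(\F_p^7,o)$ with infinitely many forms in each of its neighbourhoods.

The main tool is a system of coordinates on the group, which replaces the exponential map in positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Take two formal map-germs $f,\tf:X\to Y$ over a field $\k$, and let $\cG$ be one of the classical groups $\cR,\cL,\cL\cR,\cC,\cK$. (The definitions are in \S\ref{Sec.Notations}.) Suppose $f$ and $\tf$ become $\cG$-equivalent over a larger field $\K$. When are they equivalent already over $\k$?

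In characteristic zero Kerner has shown that all the obstructions live in low orders, \cite{Kerner}. A $\K$-equivalence that is tangent to the identity can be replaced by a $\k$-equivalence, and no finite determinacy is needed. He deduces that the question is decided by a finite jet, and that a complex orbit contains finitely many real orbits. The proof starts by taking the logarithm of the equivalence. In positive characteristic the descent and finiteness results of \cite{Kerner} require an algebraically closed base field or a finitely determined map.

Two new phenomena occur in characteristic $p$.
\begin{itemize}
\item The orbit map can be inseparable, so that the tangent space of the group does not control the orbit, see \cite{Greuel-Pham}, \cite{Chiu-Hauser}.
\item A unipotent group can be disconnected. A quotient $\mathbb Z/p$ of the stabilizer of $f$ produces Artin--Schreier twists of $f$. As $f$ varies, this happens at arbitrarily high orders, \S\ref{Sec.Sharpness}.
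\end{itemize}
For a finitely determined germ only finitely many orders matter. For a non-isolated singularity all the orders do, and one has to ask:
\[
\text{``For a fixed germ, do the obstructions to descent die out at high orders?''}
\]

There is also a quantitative question. The non-linear Artin--Rees lemma of \cite[\S4.4]{Kerner} says that a map of the orbit $\cG f$ which agrees with $f$ modulo $\cm^{\be_j}$ lies in $\cG^{(j)}f$. Kerner points out that reasonable bounds on $\be_j$ are lacking. General theory does not give a linear bound. Artin functions are linearly bounded in one variable, \cite{Greenberg}, but not in two or more variables, \cite{Rond.linear}.

\subsection{The results}
We answer both questions. Call the pair $(\cG,f)$ \emph{admissible} in the following cases:
\begin{enumerate}[\bf a.]
\item $\cG=\cR,\cC,\cK$, with no assumptions on $X,Y,f$;
\item $\cG=\cL,\cL\cR$, the map $f$ is finite, and $X,Y$ are arbitrary;
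\item $\cG=\cL\cR$, the germs $X,Y$ are smooth, and $f$ is of finite singularity type.
\end{enumerate}

\medskip
\noindent{\bf Theorem \ref{Thm.Maps}.} {\em Let $\k$ be any field, and let $(\cG,f)$ be admissible. There are constants $a,b$ such that for every separable extension $\k\subseteq\K$ and every $j\ge1$:}
\[
\cG_\K f\ \cap\ \big(\{f\}+\cm^{aj+b}\cdot\RmX\big)\ \subseteq\ \cG^{(j)}f .
\]
For $\K=\k$ this is a linear bound on $\be_j$. For a perfect field $\k$ every extension $\K$ is allowed. For $\cG=\cR,\cC,\cK$ in characteristic $p$, the slope $a$ is a power of $p$.

We deduce this from Theorem \ref{Thm.Marked}, the corresponding statement for isomorphisms of complete local algebras (with marked ideals and functions). Further results:
\begin{itemize}
\item {\bf Corollary \ref{Cor.Finite.forms}.} {\em Over a finite field, or any field of type (F), every singularity has finitely many forms. Over a global field it has finitely many forms that are locally trivial almost everywhere.} The same holds for admissible maps.

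\item {\bf Corollary \ref{Cor.Aut}.} {\em Over a separably closed field, every automorphism of a singularity that is close enough to the identity is a product of finitely many fixed flows, evaluated at times that depend on the point. The automorphism group has finitely many connected components.}

\item For $\cR$ and the linearized contact group of maps between smooth germs we find the exact slope of the Artin function, Corollary \ref{Cor.Artin-Rees}. It is the last order at which vector fields fail to integrate along a locus of positive dimension (when such an order exists).

\item {\bf Theorem \ref{Thm.Counterexample}.} {\em For the group $\cL\cR$, some assumption on $f$ is necessary. There is a map $(\F^6_p,o)\to(\F^7_p,o)$ for which the descent fails at arbitrarily high orders, and which has infinitely many forms.}
\end{itemize}

\subsection{The method}
Let a group act on a germ $v$. For each vector field we record the order $Q$ at which its flows stop preserving $v$. This $Q$ is a power of $p$, or $\infty$. We write an element $g$ close to the identity as a product of such flows, sorted by $Q$ and evaluated at power series $a_Q(x)$. The key estimate, Theorem \ref{Thm.Coordinates}, says that different orders do not cancel:
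\[
\ord(gv-v)=\min_{Q<\infty}\ Q\cdot\ord(a_Q)+O(1).
\]
This gives the linear bound. It also shows that the stabilizer is defined by the equations $a_Q=0$, $Q<\infty$. Thus in high orders its leading terms form a vector space, rather than just an additive group, and Galois descent becomes linear algebra.

\subsection{Remarks}
\begin{enumerate}[\bf i.]
\item In characteristic zero the descent is due to Kerner, who treats also ring extensions and general filtrations. We work with fields and with the $\cm$-adic filtration. Our additive constants come from the Artin--Rees lemma and from strong Artin approximation, and are not explicit.

\item Classical determinacy theorems cover perturbations that vanish to a high order along the whole singular locus, see e.g.\ \cite{Tougeron}, \cite{Elkik}, \cite{Moehring-van.Straten}, and \cite{BGK} for group actions in any characteristic. Our perturbations are small only at the origin.

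\item The twisted forms of quotient singularities over perfect fields were classified by Koll\'ar, \cite{Kollar}, from an explicit description of their automorphism groups.

\item Our flows are Hasse--Schmidt derivations, whose integrability was studied by Narv\'aez Macarro, \cite{Narvaez}. Tirado Hern\'andez proved that the modules of integrable derivations ``leap'' only at powers of $p$, \cite{Tirado}. Miyamoto related the leaps to obstruction modules, and proved that an algebra essentially of finite type over an algebraically closed field has finitely many leaps, \cite{Miyamoto}. Lemma \ref{Lem.Obstructions} and Proposition \ref{Prop.Leaps} are auxiliary versions of these results for a group action, and the proof of the latter follows Miyamoto's plan. We give full proofs, since we need formal power series over imperfect fields.

\item The counterexample is built on the map $(u,v)\mapsto(u,uv)$, as are the classical examples of Osgood and Gabrielov, see \cite{Rond.survey}. We do not know whether a Nash counterexample exists.
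\end{enumerate}

\section{Notations and conventions}\label{Sec.Notations}

\subsection{Fields and germs}
Below $\k$ is a field, $\ks$ is its separable closure, and $p$ is its characteristic exponent. Thus in characteristic zero $p=1$, and the only power of $p$ is $1$. Separable extensions $\k\subseteq\K$ need not be algebraic.

All germs are formal, except in Remark \ref{Rem.Analytic}. We write $X=\Spec(R_X)$ and $Y=\Spec(R_Y)$, where $R_X=\k[\![x_1,\dots,x_n]\!]/J_X$ and $R_Y=\k[\![y_1,\dots,y_m]\!]/J_Y$. The maximal ideal of a local ring is $\cm$, and $\ord$ is the $\cm$-adic order. A map $f\in\Maps\subseteq\cm\cdot\RmX$ is a local homomorphism $f^\sharp:R_Y\to R_X$. The subscript $\K$ denotes the completed extension of scalars, e.g.\ $R_{X,\K}=\K[\![x]\!]/(J_X)$.

For smooth $X=(\k^n,o)$ and $Y=(\k^m,o)$ let $\cc_f\subseteq R_X$ be the ideal of $m\times m$ minors of the Jacobian matrix. The map is \emph{of finite singularity type} if $R_X/\cc_f$ is a finite $R_Y$-module.

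\subsection{The groups}
We follow \cite[\S3.1]{Kerner}. Thus $\cR=\Aut_\k(R_X)$, $\cL=\Aut_\k(R_Y)$ and $\cL\cR=\cL\times\cR$. The group $\cK$ consists of the automorphisms $(x,y)\mapsto(\Phi(x),C(x,y))$ of $X\times Y$ with $C(x,o)=o$. It acts on maps through their graphs. The subgroup $\cC$ is defined by $\Phi=Id$. By $\cG^{(j)}\le\cG$ we denote the subgroup of elements that are the identity modulo $\cm^{j+1}$.

\subsection{Marked germs}
\begin{Definition}
A \emph{marked germ} $\cZ$ is an algebra $A=\k[\![x]\!]/J$ together with a finite list of pairs $(I_\al,\phi_\al)$. Here $I_\al\subset A$ is an ideal, and $\phi_\al$ is a finite (possibly empty) tuple of elements of $A/I_\al$.
\end{Definition}
An isomorphism of marked germs is an isomorphism of $\k$-algebras that sends each marked ideal and function to the corresponding one. The truncation $\cZ/\cm^d$ is the algebra $A/\cm^d$ with the induced marking. We call $\tZ$ a \emph{form} of $\cZ$ if $\tZ_\K\cong\cZ_\K$ for some separable extension $\K$. The list of markings can be empty, and then $\cZ$ is just a germ of a space.

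\subsection{The quoted results}\label{Sec.Quoted}
\begin{enumerate}[\bf i.]
\item (Strong Artin approximation, \cite{Pfister-Popescu}; see also \cite{Denef-Lipshitz} and \cite[\S3]{Rond.survey}.) Take a finite system of equations in $\k[\![x,y]\!][z]$. For each $d$ there is $\be$ such that every solution $(y(x),z(x))$ modulo $\cm^\be$, with $y(0)=0$, agrees modulo $\cm^d$ with an exact solution.

\item Let a linear algebraic $\k$-group $H$ act on a $\k$-variety, and let $w$ be a $\k$-point.
\begin{itemize}
\item Let $\k$ be of type (F), i.e.\ perfect and with finitely many extensions of each degree. Then the $\k$-points of $H(\bar\k)w$ form finitely many $H(\k)$-orbits, \cite[III.4.4, Theorem 5]{Serre}.
\item Let $\k$ be a global field and $S$ a finite set of places. Then the $\k$-points that lie in $H(\k_\nu)w$ for all $\nu\notin S$ form finitely many $H(\k)$-orbits. See \cite[\S7]{Borel-Serre} for number fields and \cite[Theorem 1.3.3]{Conrad} for function fields.
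\end{itemize}
\end{enumerate}

\section{The group $\G$, its arcs, and their obstructions}\label{Sec.Model}

\subsection{The linear model}\label{Sec.Linear.model}
All our equivalence problems will be reduced to one linear action. Put $R=\k[\![x_1,\dots,x_n]\!]$ and $V=R^{\oplus s}$. Fix a vector subspace $\ch\subseteq\Mat_{s\times s}(\k)$ that is closed under multiplication. Let $\G$ be the group of pairs $(1+U,\Phi)$, where $U\in R\otimes\ch$, the matrix $1+U$ is invertible, and $\Phi\in\Aut_\k(R)$. It acts on $V$ by $w\mapsto(1+U)\cdot\Phi(w)$.

\begin{Example}
For $\ch=0$ this is the right equivalence of maps $(\k^n,o)\to(\k^s,o)$. For $\ch=\Mat_{s\times s}(\k)$ this is their linearized contact equivalence.
\end{Example}

The extended tangent space of $\G$ is the free module $T:=(R\otimes\ch)\oplus R^{\oplus n}$. An element $h=(U,\eta)\in\cm^2T$ defines the element $g_h:=(1+U,\ x\mapsto x+\eta)\in\G$. One has $g_hg_{h'}=g_{h*h'}$, where
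\begin{equation}\label{Eq.Law}
h*h'=h+\rho_h(h'),\qquad \rho_h(U',\eta'):=\big((1+U)\cdot U'(x+\eta),\ \eta'(x+\eta)\big).
\end{equation}
Let $h,h'\in\cm^dT$ with $d\ge2$. By Taylor expansion, the operators $g_h-1$ on $V$ and $\rho_h-1$ on $T$ raise the order by at least $d-1$. Similarly, for $\ep,\ep'\in\cm^eT$ with $e\ge d$,
\begin{equation}\label{Eq.Lipschitz}
(h+\ep)*(h'+\ep')\equiv h*h'+\ep+\ep'\mod\cm^{e+d-1}T.
\end{equation}

For $j\ge2$ put $\G^{[j]}:=\{g_h|\ h\in\cm^jT\}$. This is the kernel of reduction modulo $\cm^j$, hence a normal subgroup. The quotient $\G/\G^{[j]}$ is the group of $\k$-points of a linear algebraic group, which acts on $V/\cm^jV$. By \eqref{Eq.Lipschitz}, $\G^{[j]}/\G^{[j+1]}$ is the additive group $\cm^jT/\cm^{j+1}T$. The conjugation action of $\G$ on this vector space is $\k$-linear, because the terms that are non-linear in $h$ have order at least $2j$.

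From now on we fix a vector $v\in V$. The \emph{defect} of $h$ is
\[
F(h):=g_hv-v=(1+U)\cdot v(x+\eta)-v(x).
\]
It satisfies the cocycle relation
\begin{equation}\label{Eq.Cocycle}
F(h*h')=F(h)+g_hF(h').
\end{equation}

\subsection{Arcs}\label{Sec.Arcs}
An \emph{arc} is a series $\ga=\sum_{l\ge1}\ga_lt^l\in tT[\![t]\!]$. Its \emph{tangent} is $\ga_1\in T$. The same formulas define the operator $g_\ga$ on $V[\![t]\!]$, a group law on the set of arcs, and the defect $F(\ga)\in tV[\![t]\!]$. The relation \eqref{Eq.Cocycle} still holds. If $t^d$ divides $\ga$, then $g_\ga-1$ and $\rho_\ga-1$ raise the $t$-order by at least $d$.

One can substitute for $t$ any element $a\in tR[\![t]\!]$, or any element $a\in\cm^2$. The result $\ga(a)=\sum\ga_la^l$ is an arc, resp.\ an element of $\cm^2T$. The defect $F(h)$ is a power series in the entries of $h$, with coefficients in $V$, and involves no derivatives of $h$. Therefore
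\begin{equation}\label{Eq.Substitution}
F(\ga(a))=F(\ga)|_{t=a}.
\end{equation}

Fix $l\ge1$. The arcs with $F(\ga)\in t^lV[\![t]\!]$ form a group. On this group, both the tangent and the $t^l$-coefficient of the defect are homomorphisms. Denote their images by
\[
T_l\subseteq T\qquad\text{and}\qquad O_l\subseteq V.
\]
Let $T_\infty$ be the set of tangents of the arcs with $F(\ga)=0$. The substitution $t\mapsto at$ shows that $T=T_1\supseteq T_2\supseteq\cdots\supseteq T_\infty$ are $R$-submodules, and that $a^lO_l\subseteq O_l$ for $a\in R$. The substitution $t\mapsto t^d$ shows that $O_l\subseteq O_{dl}$.

The letter $Q$ will denote a power of $p$. Put
\[
M_Q:=T_Q/T_{Q+1},\qquad O_1^-:=0,\qquad O^-_Q:=O_{Q/p}\ \text{ for }Q>1.
\]

\begin{Lemma}\label{Lem.Obstructions}
Let $\k$ be separably closed.
\begin{enumerate}[\bf 1.]
\item If $l$ is not a power of $p$, then $T_l=T_{l+1}$.
\item $O_l=O_Q$, where $Q$ is the largest power of $p$ dividing $l$.
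\item Sending the tangent of an arc to the $t^Q$-coefficient of its defect gives an additive bijection $ob_Q:M_Q\to O_Q/O^-_Q$. It satisfies $ob_Q(a\xi)=a^Qob_Q(\xi)$ for $a\in R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} The field $\k$ contains an element $\zeta\ne1$ with $\zeta^l=1$. Let $\ga$ have tangent $\xi$ and defect divisible by $t^l$. Then $\ga(t)*\ga(\zeta t)^{-1}$ has tangent $(1-\zeta)\xi$ and defect divisible by $t^{l+1}$.

{\bf 2 and 3.} First observe:
\begin{equation}\label{Eq.Correction}
\text{if }F(\ga)=t^Qw+\cdots\text{ with }w\in O^-_Q,\text{ then the tangent of $\ga$ lies in }T_{Q+1}.
\end{equation}
For $Q=1$ this is clear. For $Q>1$ take an arc $\be$ with $F(\be)=-t^{Q/p}w+\cdots$, and replace $\ga$ by $\ga*\be(t^p)$.

Fix $l$. For each $\xi\in T$ choose an arc $\be_\xi$ with tangent $\xi$ as follows. If $\xi\in T_{l+1}$, then $F(\be_\xi)$ is divisible by $t^{l+1}$. Otherwise, by part 1, $\xi\in T_Q\setminus T_{Q+1}$ for some $Q\le l$, and we take $F(\be_\xi)=t^Qw_\xi+\cdots$. In this case $w_\xi\in O_Q\setminus O^-_Q$, by \eqref{Eq.Correction}.

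Now let $F(\ga)=t^lw+\cdots$. Matching the coefficients of $t,t^2,\dots,t^l$ one by one, we get
\[
\ga\equiv\be_{\xi_1}(t)*\be_{\xi_2}(t^2)*\cdots*\be_{\xi_l}(t^l)\mod t^{l+1},
\]
where $\xi_1$ is the tangent of $\ga$. If $\xi_d\notin T_{l+1}$, then the defect of the $d$-th factor is $t^{dQ_d}w_{\xi_d}+\cdots$, where $Q_d$ is the corresponding power of $p$. Let $\mu$ be the minimum of these numbers $dQ_d$ (with $\mu=\infty$ if there are none). If $\mu>l$ then $w=0$.

Suppose $\mu\le l$. By \eqref{Eq.Cocycle}, the $t^\mu$-coefficient of $F(\ga)$ is $\sum_{dQ_d=\mu}w_{\xi_d}$. The numbers $Q_d$ in this sum are pairwise distinct. If $Q'$ is the largest of them, then the sum lies in $O_{Q'}\setminus O^-_{Q'}$. In particular it is not zero. Hence $\mu=l$, and $w\in O_{Q'}$ with $Q'$ dividing $l$. This proves part 2.

Finally let $l=Q$ and $\xi_1\in T_{Q+1}$. Then $d=1$ does not occur in the sum, so $w\in O^-_Q$. This is the converse of \eqref{Eq.Correction}. Thus the group of arcs with defect divisible by $t^Q$ surjects onto $M_Q$ and onto $O_Q/O^-_Q$ with the same kernel. The formula for $ob_Q(a\xi)$ follows from \eqref{Eq.Substitution}.
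\end{proof}

\section{Coordinates on the group and the linear $\G$-version of the Artin--Rees lemma}

Starting from \S\ref{Sec.Leaps}, and until the end of this section, $\k$ is separably closed.

\subsection{The Artin--Rees lemma for Frobenius twists}
For an $R$-module $M$ let $Fr_*M$ be the same group with the action $a\circ w:=a^pw$. If $[\k:\k^p]<\infty$, then $Fr_*$ preserves finite generation, and Lemma \ref{Lem.Tame} is not needed. In general we use the following substitute.

\begin{Definition}
An $R$-module $M$ is \emph{tame} if:
\begin{enumerate}[\bf i.]
\item for each finitely generated submodule $N\subseteq M$, some homomorphism from $M$ to a finitely generated module is injective on $N$;
\item for each prime $\cp\subset R$, the kernel of $M\to M_\cp$ is annihilated by one element $\de\notin\cp$.
\end{enumerate}
\end{Definition}
Finitely generated modules are tame. By condition i, the Artin--Rees lemma holds for a finitely generated submodule $N$ of a tame module $M$. Namely, there is $c$ such that $N\cap\cm^eM\subseteq\cm^{e-c}N$ for all $e\ge c$.

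\begin{Lemma}\label{Lem.Tame}
If $M$ is tame and $N'\subseteq M$ is finitely generated, then $M/N'$ and $Fr_*M$ are tame.
\end{Lemma}
\begin{proof}
{\em The quotient.} Let $N\supseteq N'$ be finitely generated. Take $\psi:M\to W$ injective on $N$, with $W$ finitely generated. The induced map $M/N'\to W/\psi(N')$ is injective on $N/N'$, which gives condition i. Its kernel is isomorphic to $\ker\psi\subseteq M$. Condition ii holds for this kernel and for the image, hence for $M/N'$.

{\em The twist} (for $p>1$). The kernels of $M\to M_\cp$ and of $Fr_*M\to(Fr_*M)_\cp$ are the same set, which gives condition ii. A finitely generated submodule $N\subseteq Fr_*M$ lies in a finitely generated submodule of $M$. So in condition i we can replace $M$ by a finitely generated module $W$. By primary decomposition we can assume that $W$ has only one associated prime.

Put $B=R/Ann(W)$, and take a Noether normalization $S=\k[\![z_1,\dots,z_e]\!]\subseteq B$. Then $W$ is a finite torsion-free $S$-module, so it embeds into a free one. Let $\lambda:\k\to\k$ be an additive map with $\lambda(a^pb)=a\lambda(b)$, and let $\al\in\{0,\dots,p-1\}^e$. The map
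\[
\textstyle\sum c_\be z^\be\longmapsto\sum\lambda(c_{\al+p\be})z^\be
\]
is an $S$-linear form on $Fr_*S$, and these forms separate points. Hence $S$-linear forms separate the points of $Fr_*W$. The module $N$ is torsion-free of finite rank over $S$, so finitely many forms $\lambda_i$ separate its points. The map $Fr_*W\to\oplus_i\Hom_S(B,S)$ given by $w\mapsto\big(b\mapsto\lambda_i(b\circ w)\big)_i$ is $B$-linear and injective on $N$. Its target is finitely generated.
\end{proof}

\subsection{Finiteness of leaps}\label{Sec.Leaps}
Consider the groups
\[
V^-_Q:=V/O^-_Q\qquad\text{and}\qquad V_Q:=V/O_Q
\]
as $R$-modules, with the action $a\circ w:=a^Qw$. Then $V^-_1=V$, and $V^-_Q=Fr_*V_{Q/p}$ for $Q>1$. Lemma \ref{Lem.Obstructions} gives exact sequences of $R$-modules
\begin{equation}\label{Eq.Exact}
0\to M_Q\xrightarrow{ob_Q}V^-_Q\to V_Q\to0.
\end{equation}
By induction on $Q$ and Lemma \ref{Lem.Tame}, all the modules $V^-_Q$ and $V_Q$ are tame.

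\begin{Proposition}[cf.\ \cite{Miyamoto}]\label{Prop.Leaps}
$T_l=T_\infty$ for $l\gg1$.
\end{Proposition}
\begin{proof}
The supports of the modules $T_l/T_\infty$ decrease, hence stabilize. Suppose the stable support is not empty, and let $\cp$ be the generic point of one of its components. For $l\gg1$ the modules $(T_l/T_\infty)_\cp$ are non-zero and of finite length. So there is a power $q_0$ of $p$ such that $(M_Q)_\cp=0$ for all $Q>q_0$.

Choose $\de\notin\cp$ that annihilates the kernels of $V_Q\to(V_Q)_\cp$ for all $Q\le q_0$. Put $C:=q_0(q_0+1)$. We will prove that $\de T_C\subseteq T_\infty$, which contradicts the choice of $\cp$.

\smallskip
{\bf Step 1.} We claim that for every $l\ge1$
\begin{equation}\label{Eq.Divisibility}
O_l\cap\de^CV\subseteq\de^{C-Q}O_Q,\qquad\text{where }Q=\gcd(l,q_0).
\end{equation}
Indeed, each $w\in O_l$ vanishes in $(V_Q)_\cp$. If $Q$ is the largest power of $p$ dividing $l$, this is part 2 of Lemma \ref{Lem.Obstructions}. Otherwise $Q=q_0$, and we use also part 3: for each $Q'>q_0$ there is $a\notin\cp$ with $a^{Q'}O_{Q'}\subseteq O^-_{Q'}$. If moreover $w=\de^Cw'=\de^{C/Q}\circ w'$, then $w'$ vanishes in $(V_Q)_\cp$ as well. By the choice of $\de$ we get $\de^Qw'\in O_Q$.

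\smallskip
{\bf Step 2.} Let $\xi\in T_C$. Substituting $t\mapsto\de t$ into a corresponding arc, we get an arc $\ga_C$ with tangent $\de\xi$ and defect in $\de^Ct^CV[\![t]\!]$. Suppose that $l\ge C$, and that an arc $\ga_l$ has defect in $\de^Ct^lV[\![t]\!]$. By \eqref{Eq.Divisibility}, the $t^l$-coefficient of this defect is $\de^{C-Q}w$, with $w\in O_Q$.

Take an arc with defect $-t^Qw+\cdots$. Substitute $t\mapsto\de^bt^{l/Q}$, where $b:=C/Q-1\ge Q$. Call the result $\be$. Since $b(Q+1)=C-Q+b\ge C$, we have
\[
F(\be)\equiv-\de^{C-Q}w\,t^l\mod\de^Ct^{l+1}V[\![t]\!].
\]
The arc $\be$ is divisible by $\de$, so $g_\be$ preserves $\de^CV[\![t]\!]$. By \eqref{Eq.Cocycle}, the arc $\ga_{l+1}:=\be*\ga_l$ has defect in $\de^Ct^{l+1}V[\![t]\!]$. Moreover, $\ga_{l+1}\equiv\ga_l$ modulo $t^{l/Q}$, and $l/Q\ge l/q_0\ge2$. Hence the arcs $\ga_l$ converge to an arc with tangent $\de\xi$ and zero defect.
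\end{proof}

\subsection{The coordinates}\label{Sec.Coordinates}
Call $Q$ a \emph{leap} if $M_Q\ne0$. We have shown that there are finitely many leaps, $Q_1<\dots<Q_\ell$, and that the distinct members of the chain $T_\bullet$ are $T=T_{Q_1}\supset\dots\supset T_{Q_\ell}\supset T_\infty$. (If $\ell=0$ then $T=T_\infty$.)

Let $Q$ be a leap or $\infty$. Choose generators $\xi_{Q,1},\dots,\xi_{Q,r}$ of $T_Q$, and arcs $\ga_{Q,i}$ with these tangents, such that
\[
F(\ga_{Q,i})=t^Qw_{Q,i}+\cdots\quad\text{for }Q<\infty,\qquad\qquad F(\ga_{\infty,i})=0.
\]
For $a_Q=(a_{Q,1},\dots,a_{Q,r})\in R^{\oplus r}$ put
\[
\xi_Q(a_Q):=\sum_ia_{Q,i}\xi_{Q,i},\qquad w_Q(a_Q):=\sum_ia_{Q,i}^Qw_{Q,i}\quad(\text{for }Q<\infty).
\]
If $\ord a_Q\ge2$, put also $P_Q(a_Q):=\ga_{Q,1}(a_{Q,1})*\cdots*\ga_{Q,r}(a_{Q,r})$.

For a leap $Q$ let $N_Q$ be the kernel of the surjection $R^{\oplus r}\to M_Q$ defined by $\xi_Q$. In the space of homogeneous vectors of degree $d$ choose a complement $E_{Q,d}$ to the initial forms of $N_Q$. Put $E_Q:=\prod_dE_{Q,d}\subseteq R^{\oplus r}$. As $N_Q$ is closed, for each $d$
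\begin{equation}\label{Eq.Complement}
\cm^dR^{\oplus r}=(E_Q\cap\cm^dR^{\oplus r})\oplus(N_Q\cap\cm^dR^{\oplus r}).
\end{equation}
In particular, an element of $E_Q$ has order at least $d$ if and only if its class lies in $\cm^dM_Q$.

Put $E_\infty:=R^{\oplus r}$ and $E:=E_{Q_1}\oplus\dots\oplus E_{Q_\ell}\oplus E_\infty$. For $a\in E$ of order at least $2$ define
\[
P(a):=P_{Q_1}(a_{Q_1})*\cdots*P_{Q_\ell}(a_{Q_\ell})*P_\infty(a_\infty),\qquad\mu(a):=\min_{Q\text{ a leap}}Q\cdot\ord(a_Q).
\]
Thus $\mu(a)=\infty$ exactly when $a_Q=0$ for all the leaps. By \eqref{Eq.Substitution} and \eqref{Eq.Cocycle}, the element $P_\infty(a_\infty)$ stabilizes $v$, and $F(P(a))$ does not depend on $a_\infty$.

\begin{Theorem}\label{Thm.Coordinates}
There is a constant $c_0$ with the following properties.
\begin{enumerate}[\bf 1.]
\item If $d\ge2c_0+2$, then each $h\in\cm^dT$ equals $P(a)$ for some $a\in E$ with $\ord a\ge d-c_0$.
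\item If $a\in E$ and $\ord a\ge c_0+2$, then \ $\mu(a)\le\ord F(P(a))\le\mu(a)+c_0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Both statements persist when $c_0$ is increased, so we can prove them separately.

{\bf 1.} First we solve the linearized problem. Put $\xi(b):=\sum_Q\xi_Q(b_Q)$ for $b\in E$. By the Artin--Rees lemma there is $c_1$ such that $T_Q\cap\cm^eT\subseteq\cm^{e-c_1}T_Q$ for all the leaps and for $Q=\infty$. Let $Q$ be a leap. By \eqref{Eq.Complement}, each element of $T_Q\cap\cm^eT$ is the sum of some $\xi_Q(b_Q)$, with $b_Q\in E_Q$ and $\ord b_Q\ge e-c_1$, and an element of $T_{Q+1}\cap\cm^{e-c_1}T$. Go down the chain, and take $c_0\ge(\ell+1)c_1$. We get: for $e\ge c_0$, each element of $\cm^eT$ equals $\xi(b)$ with $b\in E$ and $\ord b\ge e-c_0$.

Let $e\ge d\ge2c_0+2$, $\ord a\ge d-c_0$ and $\ord b\ge e-c_0$. Applying \eqref{Eq.Lipschitz} to the factors of $P$, we get
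\begin{equation}\label{Eq.P.linearized}
P(a+b)\equiv P(a)+\xi(b)\mod\cm^{e+d-2c_0-1}T\subseteq\cm^{e+1}T.
\end{equation}
So if $h-P(a)\in\cm^eT$, then a suitable $b$ gives $h-P(a+b)\in\cm^{e+1}T$. Start from $a=0$, $e=d$, and pass to the limit.

\smallskip
{\bf 2.} If $\mu=\mu(a)$ is infinite, then $F(P(a))=0$. Let $\mu<\infty$, and put $d=\ord a$. By \eqref{Eq.Substitution}, for a leap $Q$ the defect of the factor $\ga_{Q,i}(a_{Q,i})$ has order at least $\mu$, and equals $a_{Q,i}^Qw_{Q,i}$ modulo $\cm^{\mu+d}V$. All the factors lie in $\cm^dT$. Hence \eqref{Eq.Cocycle} gives
\[
F(P(a))\equiv\sum_{Q\text{ a leap}}w_Q(a_Q)\mod\cm^{\mu+d-1}V.
\]
This proves the lower bound. As $d-1>c_0$, it remains to show that the order of this sum is at most $\mu+c_0$, for a suitable $c_0$.

Suppose the sum lies in $\cm^LV$, and let $Q=Q_\ell$ be the largest leap. All the other summands lie in $O^-_Q$. So the image of the sum in $V^-_Q$ is $ob_Q[a_Q]$, where $[a_Q]\in M_Q$ is the class of $a_Q$. A monomial of degree at least $L$ is divisible by the $Q$-th power of a monomial of degree at least $\lfloor L/Q\rfloor-n$. Therefore
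\[
ob_Q[a_Q]\in\cm^{\lfloor L/Q\rfloor-n}\circ V^-_Q,
\]
where non-positive powers of $\cm$ mean $R$. Apply the Artin--Rees lemma to the embedding \eqref{Eq.Exact} of $M_Q$ into the tame module $V^-_Q$. We get $[a_Q]\in\cm^{\lfloor L/Q\rfloor-c'}M_Q$, with $c'$ independent of $a$ and $L$. Since $a_Q\in E_Q$, this gives $Q\cdot\ord(a_Q)\ge L-c''$, where $c''=Q(c'+1)$.

In particular $w_Q(a_Q)\in\cm^{L-c''}V$. So the sum over the remaining leaps lies in $\cm^{L-c''}V$, and we repeat the argument for $Q_{\ell-1},\dots,Q_1$. After $\ell$ steps we get $\mu\ge L-c_0$, with $c_0$ independent of $a$ and $L$.
\end{proof}

\subsection{The orbit and the stabilizer}
Let $q$ be the largest leap for which the module $M_q$ has infinite length. If there is no such leap, put $q=1$. Denote the stabilizer of $v$ by $\G_v$.

\begin{Corollary}\label{Cor.Artin-Rees}
There are constants $c$ and $j_0\ge2$ such that:
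\begin{enumerate}[\bf 1.]
\item $\G v\cap(\{v\}+\cm^{qj+c}V)\subseteq\G^{[j]}v$ for all $j\ge2$.
\item For $j\ge j_0$ each element of $\G_v\cap\G^{[j]}$ has the form $P_\infty(a_\infty)$, with $\ord a_\infty\ge j-c_0$. The image of $\G_v\cap\G^{[j]}$ in $\cm^jT/\cm^{j+1}T$ equals the image of $T_\infty\cap\cm^jT$. In particular it is a $\k$-vector subspace.
\item If $M_q$ has infinite length, then in part 1 one cannot replace $q$ by a smaller real number.
\end{enumerate}
\end{Corollary}
\begin{proof}
For the leaps $Q>q$ the spaces $E_Q$ are finite-dimensional. Choose $j_0\ge2c_0+2$ so large that they contain no non-zero elements of order at least $j_0-c_0$.

{\bf 1.} Apply strong Artin approximation to the equation $(1+U)\cdot v(y)=v(x)$, with $d=j_0$. We get a number $\be$. Put $c=\max(\be,c_0)$.

Let $gv-v\in\cm^{qj+c}V$. Then $g$ agrees modulo $\cm^{j_0}$ with some $g_0\in\G_v$. Write $gg_0^{-1}=g_h$, where $h=P(a)$ and $\ord a\ge j_0-c_0$. Then $gv-v=F(P(a))$, so $\mu(a)\ge qj$ by Theorem \ref{Thm.Coordinates}. Thus $\ord a_Q\ge j$ for the leaps $Q\le q$, while $a_Q=0$ for the other leaps. Replacing $a_\infty$ by $0$, we get an element of $\G^{[j]}$ that sends $v$ to $gv$.

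{\bf 2.} If $h\in\cm^jT$ and $F(h)=0$, then $h=P(a)$ with $\mu(a)=\infty$. So $h=P_\infty(a_\infty)$, and $h\equiv\xi_\infty(a_\infty)$ modulo $\cm^{j+1}T$, by \eqref{Eq.P.linearized}. Conversely, each element of $T_\infty\cap\cm^jT$ equals $\xi_\infty(a_\infty)$ with $\ord a_\infty\ge j-c_0$. It agrees modulo $\cm^{j+1}T$ with the element $P_\infty(a_\infty)$ of the stabilizer.

{\bf 3.} For each $d$ there is $a_q\in E_q$ of order exactly $d$. Put $h=P_q(a_q)$, so that $g_hv-v\in\cm^{qd}V$. It is enough to show that $g_hv\notin\G^{[e]}v$ for $e:=d+c_1+1$ and $d\gg1$.

Suppose $g_hv=g_{h'}v$ with $h'\in\cm^eT$. By part 2, $h'^{-1}*h=P_\infty(a_\infty)$ with $\ord a_\infty\ge d-c_0$. For $d\gg1$ the non-linear terms vanish modulo $\cm^eT$. Hence
\[
\xi_q(a_q)-\xi_\infty(a_\infty)\in T_q\cap\cm^eT\subseteq\cm^{d+1}T_q.
\]
So the class of $a_q$ lies in $\cm^{d+1}M_q$. This contradicts $\ord a_q=d$.
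\end{proof}

\begin{Remark}\label{Rem.Uniform}
Part 1, and the ``vector subspace'' statement of part 2, hold with the same constants $q,c,j_0$ for every vector of the orbit $\G v$. Indeed, $\G$ preserves $\cm^\bullet V$, normalizes $\G^{[j]}$, and acts linearly on $\G^{[j]}/\G^{[j+1]}$.
\end{Remark}

\section{Equivalence over $\k$ vs equivalence over $\K$}

Now $\k$ is an arbitrary field.

\subsection{The linear model}
\begin{Theorem}\label{Thm.Linear}
For each $v\in V$ there are a power $q$ of $p$ and a constant $c$, both depending only on the orbit $\G_\ks v$, such that for every separable extension $\k\subseteq\K$:
\begin{enumerate}[\bf 1.]
\item $\G_\K v\cap V\subseteq\G_\ks v$;
\item $\G_\K v\cap(\{v\}+\cm^{qj+c}V)\subseteq\G^{[j]}v$ for all $j\ge2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf 1.} Let $\tv\in\G_\K v\cap V$, and fix $d\ge2$. The group elements modulo $\cm^d$ that send $v$ to $\tv$ modulo $\cm^d$ form a $\k$-scheme of finite type. It has a $\K$-point, hence a point whose residue field is separable over $\k$. The closure of this point is a geometrically reduced variety, so it has a $\ks$-point. Thus $\tv\in\G_\ks v+\cm^dV_\ks$ for each $d$. Apply strong Artin approximation over $\ks$ to the equation $(1+U)\cdot v(y)=\tv(x)$. We get an exact solution that agrees with a group element modulo $\cm^2$, and therefore lies in $\G_\ks$.

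{\bf 2.} By part 1 we can assume $\K=\ks$. Take the constants of Corollary \ref{Cor.Artin-Rees} over $\K$, and replace $c$ by $c+qj_0$. By Remark \ref{Rem.Uniform} they serve the whole orbit. It remains to prove:
\[
\G^{[j]}_\K v\cap V\subseteq\G^{[j]}v\qquad\text{for }j\ge j_0.
\]
The Galois group of $\K/\k$ acts on power series coefficientwise, and this action commutes with $*$ and $F$. Put $W=\cm^jT/\cm^{j+1}T$. The image of $(\G_\K)_v\cap\G_\K^{[j]}$ in $\K\otimes W$ is Galois-stable. By Corollary \ref{Cor.Artin-Rees} it is a $\K$-subspace. So it equals $\K\otimes W_0$ for a $\k$-subspace $W_0\subseteq W$. Choose a complement, $W=W_0\oplus W_1$.

Let $\tv=g_hv\in V$, where $h\in\cm^jT_\K$. For each Galois automorphism $\sigma$ the element $h^{-1}*\sigma(h)$ stabilizes $v$. Hence $\sigma[h]-[h]\in\K\otimes W_0$. So the $W_1$-component of $[h]$ is Galois-invariant, and is represented by some $h_j\in\cm^jT$, defined over $\k$. The $W_0$-component is represented by some $h'\in\cm^jT_\K$ that stabilizes $v$. Then
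\[
g_{h_j}^{-1}\tv=\big(g_{h_j}^{-1}g_hg_{h'}^{-1}\big)v\ \in\ \G^{[j+1]}_\K v\cap V.
\]
Iterate. The product $g:=g_{h_j}g_{h_{j+1}}\cdots$ converges in $\G^{[j]}$, and $\tv=gv$.
\end{proof}

\subsection{Marked germs}\label{Sec.Marked}
We encode a marked germ $\cZ$ by a vector. Present $A=R/J_0$ with $J_0\subseteq\cm^2$. Let $J_\al\subset R$ be the preimage of $I_\al$, and lift the tuples $\phi_\al$ to $R$. Let $\phi_0$ be empty. Choose a column $u_\al$ of minimal generators of each $J_\al$, including $\al=0$. The concatenation $v$ of all the columns $(u_\al,\phi_\al)$ is called a \emph{presentation} of $\cZ$.

Let $\ch$ consist of the block-diagonal matrices whose $\al$-th block has the shape $\left(\begin{smallmatrix}*&0\\ *&0\end{smallmatrix}\right)$. Then the matrices $1+U$ change the generators of $J_\al$, and change $\phi_\al$ by elements of $J_\al$. Any two columns of minimal generators differ by an invertible matrix. Any isomorphism of algebras lifts to an automorphism of $R$, as $J_0\subseteq\cm^2$. Hence, for any field $\K\supseteq\k$:
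\begin{equation}\label{Eq.Presentations}
\begin{array}{c}
\cZ_\K\cong\tZ_\K\text{ if and only if the presentations of $\cZ$ and $\tZ$}\\
\text{have the same shape and lie in one $\G_\K$-orbit.}
\end{array}
\end{equation}

\begin{Theorem}\label{Thm.Marked}
For each marked germ $\cZ$ there are a power $q$ of $p$ and a constant $c$, both depending only on the isomorphism class of $\cZ_\ks$, with the following property. If $\tZ$ is a form of $\cZ$ and $j\ge2$, then each isomorphism $\cZ/\cm^{qj+c}\to\tZ/\cm^{qj+c}$ agrees modulo $\cm^j$ with an isomorphism $\cZ\to\tZ$ over $\k$.
\end{Theorem}
\begin{proof}
Take a presentation $v$ of $\cZ$, and the constants of Theorem \ref{Thm.Linear}. Increase $c$ so that $J_\al\cap\cm^c\subseteq\cm J_\al$ for all $\al$. This condition is not affected by coordinate changes or, by faithful flatness, by field extensions.

Put $N=qj+c$, and let $\theta:\cZ/\cm^N\to\tZ/\cm^N$ be an isomorphism. Lifting the elements $\theta(x_i)$, we get a surjection $R\to\tilde A$ in which $\theta$ becomes the identity. The corresponding ideals satisfy $\tJ_\al+\cm^N=J_\al+\cm^N$. In particular $\tJ_0\subseteq\cm^2$. Choose columns $\tilde u_\al$ with entries in $\tJ_\al$, and lifts $\tilde\phi_\al$, such that $\tilde u_\al\equiv u_\al$ and $\tilde\phi_\al\equiv\phi_\al$ modulo $\cm^N$.

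Since $\tZ$ is a form of $\cZ$, we have $\tJ_\al\cap\cm^N\subseteq\cm\tJ_\al$. Therefore
\[
\tJ_\al=(\tilde u_\al)+\tJ_\al\cap\cm^N\subseteq(\tilde u_\al)+\cm\tJ_\al.
\]
By Nakayama's lemma $\tilde u_\al$ generates $\tJ_\al$. The generators are minimal, because $J_\al$ and $\tJ_\al$ need the same number of generators. So we have a presentation $\tv$ of $\tZ$ with $\tv-v\in\cm^NV$.

By \eqref{Eq.Presentations} and Theorem \ref{Thm.Linear}, $\tv=(1+U)\cdot\Phi(v)$ over $\k$, with $\Phi\equiv Id$ modulo $\cm^j$. This $\Phi$ induces the required isomorphism.
\end{proof}

\subsection{Map-germs}
\begin{Theorem}\label{Thm.Maps}
Let $(\cG,f)$ be admissible. There are constants $a,b$ with the following property. Let $\k\subseteq\K$ be separable, $j\ge1$, and $\tf\in\Maps$.
\[
\text{If }\ \tf\in\cG_\K f\ \text{ and }\ \tf-f\in\cm^{aj+b}\cdot\RmX,\quad\text{then }\ \tf\in\cG^{(j)}f.
\]
The same constants serve all the $\k$-maps of the orbit $\cG_\K f$. For $\cG=\cR,\cC,\cK$ one can take for $a$ a power of $p$.
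\end{Theorem}
\begin{proof}
We attach to $f$ a marked germ $\cZ_f$, compatibly with field extensions, so that:
\begin{enumerate}[\bf i.]
\item over any field, $f$ and $\tf$ are $\cG$-equivalent if and only if $\cZ_f\cong\cZ_\tf$;
\item if $\tf\in\cG_\K f$ and $\tf\equiv f$ modulo $\cm^{ed+1}$, then $\cZ_f/\cm^d=\cZ_\tf/\cm^d$ canonically;
\item if moreover $d\ge j+c'$, and an isomorphism $\cZ_f\to\cZ_\tf$ agrees with this identification modulo $\cm^{j+c'}$, then $\tf\in\cG^{(j)}f$.
\end{enumerate}
The constants $e,c'$ will be invariant under equivalence and under field extension. In the first three cases below $e=c'=1$. The theorem then follows from Theorem \ref{Thm.Marked}.

\begin{itemize}
\item $\cR$. Take the algebra $R_X$, and mark the functions $f_1,\dots,f_m$. Properties i--iii are immediate.

\item $\cC$. Take the algebra $R_{X\times Y}$. Mark the functions $x_1,\dots,x_n$, and the ideals $(y)$ and $(y-f)$. Properties i--iii are again immediate.

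\item $\cK$. Take $R_{X\times Y}$, and mark the ideals $(x)$, $(y)$ and $(y-f)$. Property ii is clear, and a $\cK$-equivalence gives an isomorphism of marked germs.

Conversely, such an isomorphism is an automorphism $\Psi=(\Phi(x,y),C(x,y))$ of $X\times Y$, with $\Phi\in(x)$ and $C\in(y)$, that sends the graph of $f$ to the graph of $\tf$. The endomorphism $\Psi_1:=(\Phi(x,f(x)),C(x,y))$ has the same linear part as $\Psi$, so it belongs to $\cK$. It agrees with $\Psi$ on the graph of $f$. If $\Psi\equiv Id$ modulo $\cm^{j+1}$, then $\Psi_1\in\cK^{(j)}$.

\item $\cL\cR$. Put $\ca_f=0$ in case b, and $\ca_f=\cm^2\cc_f^2$ in case c. The algebra $B_f:=R_X/\ca_f$ is finite over $R_Y$. So $\cm_X^eB_f\subseteq\cm_YB_f$ for some $e$. Take the complete local algebra
\[
A_f:=R_Y\oplus\ep B_f\oplus\ep^2B_f,\qquad\ep^3=0,
\]
in which $R_Y$ acts on $B_f$ through $f^\sharp$. Mark the function $\ep$ and the ideal $\cn=\ep B_f\oplus\ep^2B_f$. An $\cL\cR$-equivalence gives an isomorphism of these marked germs.

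Let $\tf\equiv f$ modulo $\cm^{ed+1}$. Then $B_f/\cm_X^{ed}=B_\tf/\cm_X^{ed}$ as $R_Y$-algebras. The ideal $\ep\cm_X^{ed}B_f\oplus\ep^2\cm_X^{ed}B_f$ lies in $\cm_Y^dA_f$, and similarly for $\tf$. This gives property ii.

An isomorphism $\Theta:\cZ_f\to\cZ_\tf$ induces an automorphism $\Theta_Y$ of $R_Y=A_f/\cn$. On $\cn/\cn^2$ it induces a $\Theta_Y$-semilinear bijection $\Theta_B:B_f\to B_\tf$. Since $\Theta(\ep)=\ep$ and $(\ep b)(\ep b')=\ep\cdot(\ep bb')$, the map $\Theta_B$ is an isomorphism of algebras. Lift it to an automorphism $\Theta_X$ of $R_X$. (In case c this uses $\ca_f,\ca_\tf\subseteq\cm^2$.) Define $f'\in\cL\cR f$ by $f'^\sharp=\Theta_X\circ f^\sharp\circ\Theta_Y^{-1}$. Then
\[
\ca_{f'}=\ca_\tf\qquad\text{and}\qquad\tf-f'\in\ca_{f'}\cdot\RmX.
\]
The $(i+2)$-th power of the maximal ideal of $A_\tf$ lies in $\cm_Y^{i+2}\oplus\ep\cm_X^{i+1}B_\tf\oplus\ep^2B_\tf$. So if $\Theta$ is the identity modulo this power, then we can take $f'\in(\cL\cR)^{(i)}f$. In case b we have $f'=\tf$, and properties i and iii follow.

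In case c put $\cc=\cc_{f'}$. We use Tougeron's lemma, \cite[III.3]{Tougeron}:
\[
\text{if $w\in\cm^l\cc^2\RmX$ and $l\ge2$, then $f'+w=f'(x+\eta)$ for some $\eta\in\cm^lR_X^{\oplus n}$.}
\]
(We recall the proof. For each minor $\de_\al$ there is a matrix $N_\al$ with $df'\cdot N_\al=\de_\al\cdot1$. Write $w=\sum\de_\al\de_\be w_{\al\be}$ with $w_{\al\be}\in\cm^l\RmX$, and look for $\eta=\sum\de_\al\eta_\al$. Then $f'(x+\eta)-f'=df'\cdot\eta+\sum\de_\al\de_\be H_{\al\be}$, where the series $H_{\al\be}$ have order at least two in $\eta_\bullet$. It suffices to solve $\eta_\al=\sum_\be N_\be(w_{\al\be}-H_{\al\be})$, which is done by the implicit function theorem.)

For $l=2$ the lemma gives property i. In the situation of property iii we have $\tf-f'\in(\cc^2\cap\cm^{i+1})\cdot\RmX$ with $i=j+c'-2$. By the Artin--Rees lemma this lies in $\cm^{j+1}\cc^2\RmX$, for a suitable constant $c'$. Hence $\tf\in\cR^{(j)}f'$.

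\item $\cL$. Take $A_f$ as in case b, and mark also the functions $\ep x_1,\dots,\ep x_n$. This forces $\Theta_B=Id$, and the rest is unchanged.\qedhere
\end{itemize}
\end{proof}

\begin{Remark}\label{Rem.Analytic}
Suppose the germs and maps are Nash, or analytic over a complete normed field. Then Theorems \ref{Thm.Marked} and \ref{Thm.Maps} produce Nash, resp.\ analytic, equivalences over $\k$, even if the equivalence over $\K$ is only formal. Indeed, all the constructions in the two proofs can be performed in these categories, except for solving the equation $\tv=(1+U)\cdot v(x+\eta)$. To this equation the classical Artin approximation applies, see \cite{Denef-Lipshitz}.
\end{Remark}

\subsection{Remarks on the assumptions}\label{Sec.Sharpness}
Let $p>1$.
\begin{enumerate}[\bf i.]
\item\ [Separability] The germs $x^p$ and $x^p+\lambda x^{pj}$, for $j\ge2$ and $\lambda\notin\k^p$, are $\cR$-equivalent over $\k(\lambda^{1/p})$ but not over $\k$. This example is from \cite[\S5.1.1]{Kerner}.

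\item\ [The slope] The only coordinate change that sends $x^q$ to $x^q+x^{qj}$, for $j\ge2$, is $x\mapsto x+x^j$. Thus every power $q$ of $p$ occurs as a slope.

\item\ [The threshold depends on $f$] Unlike in characteristic zero, no fixed order of tangency ensures the descent. Take $j\ge1$ with $j\equiv-1\bmod p$. Put $d=p+(p-1)j$, so that $d\equiv1\bmod p$. Over $\F_p$ consider
\[
f=x^p-x^d\qquad\text{and}\qquad\tf=f+x^{p(j+1)}.
\]
A coordinate change from $f$ to $\tf$ must have the form $\phi=x+\lambda x^{i+1}+\cdots$ with $\lambda\ne0$, $i\ge1$. Then $f(\phi)-f$ is the difference of two series, with leading terms $\lambda^px^{p(i+1)}$ and $\lambda x^{d+i}$. Comparing orders gives $i=j$ and $\lambda^p-\lambda=1$. Conversely, by Hensel's lemma each root $\lambda$ extends to a solution $\phi$. So $\tf\in\cR^{(j)}_\K f$ for $\K=\F_{p^p}$, but $\tf\notin\cR f$.
\end{enumerate}

\subsection{The left-right equivalence of general maps}
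Admissibility cannot be omitted in Theorem \ref{Thm.Maps}, even if one gives up the linear bound.

\begin{Theorem}\label{Thm.Counterexample}
Let $\k=\F_p$ and $\K=\F_{p^p}$. There are maps $f,f_2,f_3,\ldots:(\k^6,o)\to(\k^7,o)$ such that $f_{j+1}\in(\cL\cR)^{(j)}_\K f$ for all $j\ge1$, while each $\cL\cR$-orbit over $\k$ contains only finitely many of the maps $f_j$.
\end{Theorem}
\begin{proof}
The idea is to put the totally disconnected group $u\F_p[\![u]\!]$ into the stabilizer of $f$. In this proof $u,v,z,s_1,s_2,r$ are the coordinates on the source. Write $\K=\F_p(\lambda)$, where $\lambda^p=\lambda+1$. The Galois group is generated by $\sigma:\lambda\mapsto\lambda+1$.

\smallskip
{\bf Step 1. An additive series.} For $i\ge2$ let $W_i$ be the $\F_p$-span of $u,u^2,\dots,u^i$. Put
\[
L_i(z):=\prod_{w\in W_i}(z-w),\qquad d_i:=i+\sum_{0\ne w\in W_i}\ord w,\qquad e_i:=p^id_i+p^{i-1}.
\]
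The polynomial $L_i$ is additive in $z$, as its roots form a group. For $h\in u\K[\![u]\!]$ we have
\begin{equation}\label{Eq.Li}
\ord L_i(h)>d_i\quad\Longleftrightarrow\quad h\in W_i+u^{i+1}\K[\![u]\!].
\end{equation}
Indeed, translate $h$ by an element of $W_i$ so that $d=\ord h$ becomes maximal. Then $\ord L_i(h)=d+\sum_{w\ne0}\min(d,\ord w)$, and this exceeds $d_i$ exactly when $d>i$.

The subring $B:=\K[\![u,uv]\!]\subset\K[\![u,v]\!]$ consists of the series whose monomials $u^av^b$ all satisfy $b\le a$. So for $\ell\in\K[\![u]\!]$,
\begin{equation}\label{Eq.B}
v^{e_i}\ell^{p^i}\in B\quad\Longleftrightarrow\quad\ord\ell>d_i.
\end{equation}
Define the series
\[
S(z):=\sum_{i\ge2}v^{e_i}L_i(z)^{p^i}\in\F_p[\![u,v,z]\!].
\]
It is additive in $z$, and it is a $p$-th power. We claim:
\begin{equation}\label{Eq.Rigid}
\text{if }h\in(u,v)\K[\![u,v]\!]\text{ and }S(h)\in B,\text{ then }h(u,0)\in\F_p[\![u]\!].
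\end{equation}
Indeed, in the $i$-th summand of $S(h)$ all the exponents of $v$ are congruent to $p^{i-1}$ modulo $p^i$. So the coefficient of $v^{e_i}$ in $S(h)$ is $L_i(h(u,0))^{p^i}$. Now apply \eqref{Eq.B} and \eqref{Eq.Li} for all $i$.

\smallskip
{\bf Step 2. The maps.} For $j\ge2$ let $\ell_{ij}$ be the part of $L_i(\lambda u^j)$ of degree at most $d_i$. By \eqref{Eq.Li}, the difference $\sigma L_i(\lambda u^j)-L_i(\lambda u^j)=L_i(u^j)$ has order greater than $d_i$. Hence $\ell_{ij}\in\F_p[u]$. Put
\[
b_j:=\sum_{i\ge2}v^{e_i}\ell_{ij}^{p^i},\qquad\Delta:=s_1s_2(s_1-s_2)(s_1-us_2)(s_1-vs_2),
\]
\[
f:=\big(u,\ uv,\ z,\ s_1,\ s_2,\ r\Delta,\ S(z)\big),\qquad f_j:=f+(0,\dots,0,b_j).
\]
By \eqref{Eq.B}, $S(\lambda u^j)-b_j=\psi_j(u,uv)$ for some $\psi_j\in\K[\![y_1,y_2]\!]$. This series is divisible by $u^j$, so $\psi_j\in(y_1,y_2)^j$. Substitute $z\mapsto z+\lambda u^j$ into $f$. Then apply the target transformation $y_3\mapsto y_3-\lambda y_1^j$, $y_7\mapsto y_7-\psi_j(y_1,y_2)$. The result is $f_j$. Thus $f_j\in(\cL\cR)^{(j-1)}_\K f$.

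\smallskip
{\bf Step 3. Non-equivalence.} Over $\F_p$ the subgroup $(\cL\cR)^{(2)}$ has finite index in $\cL\cR$. So it suffices to prove: if $\Psi\circ f_j=f_{j'}\circ\Phi$ over $\F_p$, and $\Phi\equiv Id$ modulo $\cm^3$, then $j=j'$.

The last component of $f_j$ is a $p$-th power. So the ideal of $6\times6$ minors of its Jacobian matrix is $(u\Delta)$, and $\Phi$ preserves this ideal. The six prime factors of $u\Delta$ generate ideals that are pairwise distinct modulo $\cm^3$. Hence $\Phi$ preserves each of them. Consider the action of $\Phi$ on the free module $(s_1,s_2)/(s_1,s_2)^2$ over $\F_p[\![u,v,z,r]\!]$. The factors $s_1$, $s_2$, $s_1-s_2$ show that $s_1$ and $s_2$ are multiplied by the same unit. The last two factors then give
\[
\Phi^\sharp(u)\equiv u\quad\text{and}\quad\Phi^\sharp(v)\equiv v\mod(s_1,s_2).
\]

Extend the scalars to $\K$, and restrict to the surface $\{z=-\lambda u^j,\ s_1=s_2=r=0\}$, with coordinates $u,v$. There all the components of $f_j$ lie in $B$. Hence so do the components of $\Psi\circ f_j=f_{j'}\circ\Phi$. Let $h$ be the restriction of $\Phi^\sharp(z)$. The last component gives $S(h)+b_{j'}\in B$, that is, $S(h+\lambda u^{j'})\in B$.

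Put $\phi(u,z):=\Phi^\sharp(z)|_{v=s_1=s_2=r=0}$. This series has coefficients in $\F_p$, and $\phi\equiv z$ modulo $(u,z)^3$. By \eqref{Eq.Rigid}, the series $\phi(u,-\lambda u^j)+\lambda u^{j'}$ is $\sigma$-invariant. Therefore
\[
u^{j'}=\phi(u,-\lambda u^j)-\phi(u,-\lambda u^j-u^j)=u^j\cdot(\text{a unit}),
\]
and $j=j'$.
\end{proof}

\subsection{Corollaries}

\subsubsection{Finiteness of forms}
\begin{Corollary}\label{Cor.Finite.forms}
Let $\cZ$ be a marked germ over $\k$, e.g.\ any algebra $\k[\![x]\!]/J$.
\begin{enumerate}[\bf 1.]
\item There is $N$ such that two forms of $\cZ$ are isomorphic whenever they are isomorphic modulo $\cm^N$.
\item Each form becomes isomorphic to $\cZ$ over a finite separable extension.
\item If $\k$ is of type (F), e.g.\ finite, then $\cZ$ has finitely many forms up to isomorphism.
\item Let $\k$ be a global field and $S$ a finite set of places. Up to isomorphism, there are finitely many $\tZ$ such that $\tZ_{\k_\nu}\cong\cZ_{\k_\nu}$ for all $\nu\notin S$.
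\end{enumerate}
Parts 2--4 hold also for the $\cG$-equivalence classes of an admissible map.
\end{Corollary}
\begin{proof}
Take a presentation $v$ of $\cZ$. By \eqref{Eq.Presentations} and Theorem \ref{Thm.Linear}, the presentations of all the forms lie in $\G_\ks v$. So the same constants $q,c$ serve all the forms, over $\k$ and over its finite separable extensions. Put $N=2q+c$. Part 1 now follows from Theorem \ref{Thm.Marked}. An isomorphism modulo $\cm^N$ over $\ks$ is defined over a finite subextension, and this gives part 2.

By part 1, non-isomorphic forms define distinct orbits of the group $\G/\G^{[N]}$ on $V/\cm^NV$. Parts 3 and 4 follow from \S\ref{Sec.Quoted}.ii. (The extensions $\k\subset\k_\nu$ are separable.) For maps, use property i in the proof of Theorem \ref{Thm.Maps}.
\end{proof}

\begin{Example}
Let $\k$ be a finite field, and let $f\in\k[\![x]\!]$ be any series with $f(0)=0$. For any field $\K\supseteq\k$, the series over $\k$ that are right (resp.\ contact) equivalent to $f$ over $\K$ form finitely many classes over $\k$. For finitely determined $f$ and finite $\K$ this is in \cite[\S5.3.3]{Kerner}.
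\end{Example}

\subsubsection{The automorphism group of a singularity}
Let $A=\k[\![x]\!]/J$. A \emph{flow} on $A$ (i.e.\ a Hasse--Schmidt derivation) is a homomorphism $D:A\to A[\![t]\!]$ of $\k$-algebras that is the identity modulo $t$. For $a\in\cm^2$ its \emph{value at time $a$} is the automorphism $D^a$ of $A$ obtained by composing $D$ with the substitution $t\mapsto a$.

\begin{Corollary}\label{Cor.Aut}
\begin{enumerate}[\bf 1.]
\item Let $\k$ be separably closed. There are flows $D_1,\dots,D_r$ on $A$ and constants $j_1\ge c+2$, $c\ge0$, with the following property. For $j\ge j_1$, each automorphism of $A$ that is the identity modulo $\cm^j$ equals $D_1^{a_1}\circ\dots\circ D_r^{a_r}$ for some $a_1,\dots,a_r\in\cm^{j-c}$.
\item Let $\k$ be algebraically closed, and let $H_d$ be the image of $\Aut_\k(A)$ in $\Aut_\k(A/\cm^d)$. This is an algebraic group, and its group of connected components does not depend on $d\ge j_1$.
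\end{enumerate}
\end{Corollary}
\begin{proof}
{\bf 1.} Let $v$ be a column of generators of $J$, and let $\ch$ be the full matrix algebra. An arc $\ga_{\infty,i}=(U_t,\eta_t)$ of \S\ref{Sec.Coordinates} has zero defect. So the substitution $x\mapsto x+\eta_t$ sends $J$ into $J\cdot R[\![t]\!]$, and defines a flow $D_i$.

Lift the given automorphism to $\Phi\in\Aut_\k(R)$, with $\Phi\equiv Id$ modulo $\cm^j$. By the Artin--Rees lemma, the entries of $\Phi(v)-v$ lie in $J\cap\cm^j\subseteq\cm^{j-c'}J$. Hence $(1+U)\cdot\Phi(v)=v$ for a matrix $U$ with entries in $\cm^{j-c'}$. Apply part 2 of Corollary \ref{Cor.Artin-Rees} to this element of the stabilizer.

{\bf 2.} By Theorem \ref{Thm.Marked}, $H_d$ is the image of the algebraic group $\Aut_\k(A/\cm^N)$ for $N\gg d$. Hence it is closed. An element of the kernel of the surjection $H_d\to H_{j_1}$ lifts to an automorphism $D_1^{a_1}\circ\dots\circ D_r^{a_r}$. The curve $\tau\mapsto D_1^{\tau a_1}\circ\dots\circ D_r^{\tau a_r}$, for $\tau\in\k$, joins it to the identity in $H_d$. So this kernel lies in the identity component of $H_d$.
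\end{proof}

\end{document}
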